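\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\nr}{nr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

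\begin{document}

\title[Integral equivalence in $\PSL(2,p)$]
{Integral Equivalence of the Two Icosahedral Actions of $\PSL(2,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\equiv\pm29\pmod{120}$ be a prime, and let $H$ and $H'$ be
non-conjugate subgroups of $G=\PSL(2,p)$ isomorphic to $A_5$. Scott
found by computer that $\Z[G/H]\cong\Z[G/H']$ when $p=29$, and the
other primes remained open. We prove this isomorphism for every
$p\equiv-29\pmod{120}$ and for all but finitely many
$p\equiv29\pmod{120}$, by studying the determinants of invariant
matrices one block at a time.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $H$ and $H'$ be subgroups of the
same index. Consider the integer matrices whose rows are labeled by
$G/H'$, whose columns are labeled by $G/H$, and whose entries are
constant on each orbit of $G$ on pairs. These \emph{invariant
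matrices} are the integral combinations of the incidence matrices of
the orbits. They are also the matrices of the $\Z G$-homomorphisms
$\Z[G/H]\to\Z[G/H']$. The subgroups are \emph{rationally equivalent}
if some invariant matrix is non-singular. They are \emph{locally
equivalent} if, for each prime $\ell$, some invariant matrix has
determinant prime to $\ell$. They are \emph{integrally equivalent} if
some invariant matrix has determinant $\pm1$, that is, if
$\Z[G/H]\cong\Z[G/H']$.

Rationally equivalent pairs are plentiful, and they give number fields
with the same zeta function \cite{perlis}. Integral equivalence has
much stronger consequences. Prasad \cite{prasad} used it to construct
non-isomorphic number fields with isomorphic id\`ele class groups, and
non-isomorphic curves with isomorphic Jacobians. Arapura, Katz,
McReynolds and Solapurkar \cite{akms} gave applications to the
cohomology of varieties and hyperbolic manifolds.

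These applications rest on one example. If $p\equiv\pm29\pmod{120}$ is
a prime, then $G=\PSL(2,p)$ has two conjugacy classes of subgroups
isomorphic to $A_5$, and their representatives $H$ and $H'$ are locally
equivalent \cite{scott,sutherland}. For $p=29$, Scott \cite{scott}
found by computer an invariant $203\times203$ matrix of determinant
$\pm1$. The following question was left open; see also
\cite{sutherland}.

\begin{Problem}\label{problem}
Are $H$ and $H'$ integrally equivalent for primes
$p\equiv\pm29\pmod{120}$ other than $29$?
\end{Problem}

For the next prime, $p=149$, the matrices already have $27565$ rows.
Local equivalence, which is studied in \cite{gw,sutherland}, does not
decide the matter, since Sutherland \cite{sutherland} gives locally
equivalent pairs that are not integrally equivalent. To our knowledge,
$29$ is the only prime for which the answer was known.

We prove that the answer is yes for
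\begin{itemize}
\item every prime $p\equiv-29\pmod{120}$;
\item every prime $p\equiv29\pmod{120}$ with $p>1.3\cdot10^7$;
\item every prime $p\equiv29\pmod{120}$ modulo which the roots of
$z^4+3z^3-z^2-3z+1$ are squares, for instance $p=149$.
\end{itemize}
Thus $H$ and $H'$ are integrally equivalent with at most finitely many
exceptions, and infinitely many simple groups have non-conjugate,
integrally equivalent maximal subgroups. We do not decide the remaining
primes $p\equiv29\pmod{120}$ below $1.3\cdot10^7$. For them we give a
sufficient condition in terms of Legendre symbols.

The method comes from the work of Sin, Wu and Xiang \cite{swx} and of
Wu \cite{wu} on codes from conics. They regard an incidence matrix as a
homomorphism between permutation modules of $\PSL(2,q)$ and split it
along the $2$-blocks. The non-principal blocks then behave uniformly,
and the principal block is handled by an explicit calculation. Our
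problem differs from theirs in two ways. We have to control a
determinant instead of a rank, and we have to do so at all primes
$\ell$ at once. The block decomposition shows that there is no
obstruction at any $\ell\ne p$. At $\ell=p$ there is one: a sign
attached to each of the fifteen simple modules on which $A_5$ fixes no
non-zero vector. We remove it with units of cyclotomic fields.

Two further ingredients are classical. The passage from local
determinants to a global isomorphism is the genus theory of Eichler and
Jacobinski \cite{jacobinski}. The use of an acyclic complex to obtain a
stable isomorphism of permutation modules is in the spirit of Oliver
\cite{oliver}.

The article is organized as follows. In Section 2 we show that
$\Z[G/H]$ is stably a difference of two lattices that extend to
$\PGL(2,p)$. Section 3 contains the multiplicities and parities needed
later. In Section 4 we find which summands occur in $\Z_\ell[G/H]$,
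block by block. In Section 5 we compute the local determinants and
reduce the problem to the existence of one central element of $\Q G$.
That element is constructed in Section 6.

\section{Subgroups and Geometric Results}

From now on $p>29$ is a prime with $p\equiv29\eps\pmod{120}$, where
$\eps=\pm1$. Thus $p\ge149$. Put
\[
G=\PSL(2,p),\qquad \Gamma=\PGL(2,p),\qquad
n=\frac{p+\eps}{2},\qquad m=\frac{p-\eps}{4}.
\]
Then $n$ is an odd multiple of $15$, and $m$ is prime to $30$. We write
$\sgn$ for the non-trivial character of $\Gamma/G$ and $D_{2r}$ for a
dihedral group of order $2r$. For a lattice $W$ we put
$W_\ell=\Z_\ell\otimes W$, where $\Z_\ell$ is the ring of $\ell$-adic
integers.

\subsection{Subgroups}
We use the following standard facts \cite[II.8]{huppert}. The group
$\Gamma$ has cyclic subgroups $\wt T_1$ and $\wt T_2$ of orders $2n$
and $4m$, and $T_i=\wt T_i\cap G$ has index $2$ in $\wt T_i$. Every
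element of order prime to $p$ lies in a conjugate of $\wt T_1$ or
$\wt T_2$. A non-identity element of $\wt T_1$ fixes $1-\eps$ points of
the projective line, and one of $\wt T_2$ fixes $1+\eps$ points. The
normalizer in $G$ of a non-trivial subgroup of $T_i$ is dihedral of
order $2|T_i|$. In particular $G$ has no element of order $4$. The
subgroups of $G$ isomorphic to $A_5$ are maximal. They form two
classes, which $\Gamma$ interchanges.

Fix such a subgroup $H$ and an involution
$\sigma\in\Gamma\setminus G$. Put $H'=\sigma H\sigma^{-1}$ and
$M=\Z[G/H]$.

\begin{Lemma}\label{subgroups}
There are subgroups $K_1,\dots,K_6$ of $\Gamma$ with $K_6\le K_1$ and
$K_i\cap G\le H$, of the following isomorphism types.
\[
\begin{array}{c|cccccc}
i & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
K_i & S_4 & D_{20} & D_{12} & C_2 & D_4 & D_6\\
K_i\cap G & A_4 & D_{10} & D_6 & 1 & C_2 & C_3
\end{array}
\]
Every element of $K_i\setminus G$ lies in a conjugate of $\wt T_1$,
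except for the six elements of order $4$ in $K_1$, which lie in
conjugates of $\wt T_2$.
\end{Lemma}

\begin{proof}
Let $K_1\cong S_4$ be the normalizer in $\Gamma$ of a subgroup $A_4$ of
$H$. It meets $G$ in $A_4$, because $G$ has no element of order $4$.
Let $K_6$ be a subgroup of order $6$ in $K_1$, and let
$K_4=\langle\sigma\rangle$.

A subgroup $D$ of $H$ of order $10$ or $6$ normalizes a conjugate of
$\wt T_1$, so it commutes with the involution $z$ of that conjugate.
Since $n$ is odd, $z\notin G$. The two groups $D\times\langle z\rangle$
serve as $K_2$ and $K_3$, and $K_5=\langle s,z\rangle$ for an
involution $s\in D$.

The elements of $K_i\setminus G$ have order $2$, $4$, $6$ or $10$. The
last assertion follows because the involution of $\wt T_2$ lies in $G$,
$m$ is prime to $15$, and $n$ is odd.
\end{proof}

\subsection{A stable isomorphism}
Define two $\Z\Gamma$-lattices by
\[
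\wt X=\Z[\Gamma/K_5]^2\oplus\Z[\Gamma/K_6],\qquad
\wt Y=\bigoplus_{i=1}^4\Z[\Gamma/K_i],
\]
and let $X$ and $Y$ be their restrictions to $G$. As $K_i\not\le G$,
the restriction of $\Z[\Gamma/K_i]$ is $\Z[G/(K_i\cap G)]$.

\begin{Proposition}\label{stable}
There is an isomorphism of $\Z G$-lattices $\iota:M\oplus X\to Y$.
\end{Proposition}

\begin{proof}
The group $H\cong A_5$ acts on an acyclic simplicial complex of
dimension $2$, the barycentric subdivision of the $2$-skeleton of the
Poincar\'e dodecahedral space \cite{fr,os}. There are three orbits of
vertices, with stabilizers $A_4$, $D_{10}$ and $D_6$, three orbits of
edges, with stabilizers $C_2$, $C_2$ and $C_3$, and one regular orbit
of triangles. So we have an exact sequence
\[
0\to\Z H\to U_1\to U_0\to\Z\to0,
\]
where $U_1=\Z[H/C_2]^2\oplus\Z[H/C_3]$ and
$U_0=\Z[H/A_4]\oplus\Z[H/D_{10}]\oplus\Z[H/D_6]$.

Let $U$ be the kernel of $U_0\to\Z$. The vertex orbits have lengths
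$5$, $6$ and $10$, whose greatest common divisor is $1$. Hence
$U_0\cong\Z\oplus U$. An extension of a $\Z H$-lattice by a free
$\Z H$-module splits, so $U_1\cong\Z H\oplus U$. It follows that
$\Z\oplus U_1\cong U_0\oplus\Z H$. Now induce from $H$ to $G$.
\end{proof}

We fix $\iota$ for the rest of the article.

\section{Characters and Fixed-Space Parity}

\subsection{Ordinary characters}
The irreducible characters of $G$ take the following values at $1$, at
$x\in T_1\setminus\{1\}$ and at $y\in T_2\setminus\{1\}$
\cite{bonnafe}.
\[
\begin{array}{c|ccc}
 & 1 & x & y\\ \hline
1 & 1 & 1 & 1\\
\St & p & -\eps & \eps\\
\chi_\theta & p-\eps & -\eps\,(\theta(x)+\theta(x)^{-1}) & 0\\
\psi_\eta & p+\eps & 0 & \eps\,(\eta(y)+\eta(y)^{-1})\\
\xi_1,\ \xi_2 & n & 0 & \eps\,\lambda(y)
\end{array}
\]
Here $\theta\ne1$ is a character of $T_1$, $\eta$ is a character of
$T_2$ with $\eta^2\ne1$, and $\lambda$ is the character of $T_2$ of
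order $2$. The characters $\xi_1$ and $\xi_2$ generate the field
$\Q(\sqrt{\eps p})$ and are interchanged by $\sigma$. All other
characters extend to $\Gamma$, and $p$ splits completely in their
fields of values. All Schur indices of $G$ are $1$ \cite{janusz}.

Let $\wt\St$ be the permutation character of $\Gamma$ on the projective
line minus the trivial character. Let $E$ be the character of $\wt Y$
minus that of $\wt X$. By Proposition~\ref{stable}, $E$ restricts to
the character of $M$. We write $m(\chi)$ for the multiplicity of $\chi$
in $M$, and we put $k=(p-29\eps)/120$.

\begin{Lemma}\label{mult}
\begin{itemize}
\item[(i)] $0<m(\chi)<p$ for every irreducible character $\chi$ of $G$.
\item[(ii)] $m(\xi_1)=m(\xi_2)=k$ and $m(\St)=2k$.
\item[(iii)] $\langle E,1\rangle=1$ and $\langle E,\wt\St\rangle=k$.
\end{itemize}
\end{Lemma}

\begin{proof}
The group $H$ has $15$ involutions, which lie in conjugates of $T_2$,
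and $44$ elements of order $3$ or $5$, which lie in conjugates of
$T_1$. Averaging over $H$ gives (ii). For $\chi=\chi_\theta$ or
$\psi_\eta$ it gives $|60\,m(\chi)-\chi(1)|\le118$, and (i) follows
since $\chi(1)\ge148$.

Counting orbits gives $\langle E,1\rangle=4-3=1$. The multiplicity of
$\wt\St$ in $\Z[\Gamma/K_i]$ minus that of $\wt\St\cdot\sgn$ is the
average of $\wt\St$ over $K_i\setminus G$. By Lemma~\ref{subgroups},
this average is $0$ for $i=1$ and $-\eps$ for $i>1$. Therefore
$\langle E,\wt\St\rangle=\langle E,\wt\St\cdot\sgn\rangle$. The sum of
these two numbers is $m(\St)=2k$.
\end{proof}

\subsection{Fixed spaces in characteristic $p$}
The simple $\F_pG$-modules are
\[
L_j=\Sym^{2j}(\F_p^2)\otimes{\det}^{-j},\qquad 0\le j\le(p-1)/2 .
\]
They are absolutely simple, and they are modules for $\Gamma$. An
element of order $r$ prime to $p$ has the eigenvalues $\omega^i$,
$|i|\le j$, on $L_j$, where $\omega$ is a primitive $r$-th root of
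unity. So the fixed spaces of $H$ and of the $K_i$ have the same
dimensions as those of the corresponding rotation groups on the
spherical harmonics of degree $j$. For a rotation group $K$ whose three
orbits of poles have stabilizers of orders $a,b,c$, averaging the
character gives the classical formula
\begin{equation}\label{fixed}
\dim L_j^K=\fl{j/a}+\fl{j/b}+\fl{j/c}-j+1 .
\end{equation}
The triple $(a,b,c)$ is $(2,3,5)$ for $A_5$, $(2,3,4)$ for $S_4$, and
$(2,2,r)$ for $D_{2r}$, where $D_2=C_2$. Put
\[
n_j=\sum_{i=1}^4\dim L_j^{K_i}-2\dim L_j^{K_5}-\dim L_j^{K_6}.
\]

\begin{Lemma}\label{gaps}
We have $L_j^H=0$ if and only if $j$ belongs to
\[
J=\{1,2,3,4,5,7,8,9,11,13,14,17,19,23,29\}.
\]
Moreover $n_1=n_{13}=1$, and $n_j=0$ for all other $j\in J$.
\end{Lemma}

\begin{proof}
For $K=H$, the right side of \eqref{fixed} grows by $1$ when $j$ grows
by $30$, so the first statement is checked on $0\le j\le29$. The same
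formula gives
\[
n_j=\fl{j/2}+\fl{j/4}+\fl{j/6}+\fl{j/10}-j+
\begin{cases}2,& j\text{ odd},\\ 1,& j\text{ even},\end{cases}
\]
and the second statement follows by substitution.
\end{proof}

\section{The Group Algebra $\Z_\ell G$}

\subsection{Blocks}
Let $e_0$ be the idempotent of the principal $\ell$-block of $G$. It is
fixed by $\sigma$. In the permutation module over $\F_\ell$ on the
projective line, take the vectors with coordinate sum $0$ modulo the
constant vectors among them. We call this module the \emph{heart} and
denote it by $D$. It is a module for $\Gamma$.

\begin{Lemma}[\cite{burkhardt,bonnafe}]\label{blocks}
Over a splitting field the following hold.
\begin{itemize}
\item[(i)] For odd $\ell\ne p$, every simple module is $D$ or the
reduction of an ordinary irreducible character.
\item[(ii)] For $\ell=3,5$, the principal block contains $1$, $\St$ and
the $\chi_\theta$ with $\theta$ of $\ell$-power order. Its simple
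modules are the trivial module and $D$.
\item[(iii)] For $\ell=2$, the principal block contains $1$, $\St$,
$\xi_1$ and $\xi_2$. Over $\F_4$, the heart is the sum of two simple
modules $D^{(1)}$ and $D^{(2)}$, which are interchanged both by
$\sigma$ and by the Frobenius map. The projective cover of $D^{(i)}$
has character $\St+\xi_i$.
\item[(iv)] A non-principal block of positive defect consists of the
characters $\chi_{\theta\theta'}$ if $\ell=3,5$, and of the characters
$\psi_{\theta\theta'}$ if $\ell=2$. Here $\theta\ne1$ is a fixed
character of order prime to $\ell$, and $\theta'$ runs over the
characters of $\ell$-power order, of $T_1$ or $T_2$ respectively. Its
defect group is the Sylow $\ell$-subgroup of that cyclic group. It has
one simple module, which is the reduction of each of its characters.
\item[(v)] For $\ell=p$, the characters $\xi_i$ reduce to the simple
module of dimension $n$.
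\end{itemize}
\end{Lemma}

\subsection{Summands of $M_\ell$}
We use the basic theory of trivial source modules and of blocks with
cyclic defect groups \cite{alperin,broue}. We write $P(S)$ for the
projective lattice covering a simple module $S$.

\begin{Lemma}\label{summands}
Let $\ell\ne p$.
\begin{itemize}
\item[(i)] If $\ell\ge7$, every indecomposable projective
$\Z_\ell G$-lattice is a summand of $M_\ell$.
\item[(ii)] If $\ell=3,5$, then $P(D)$ is a summand of $M_\ell$, and
the projective cover of the trivial module is not.
\item[(iii)] If $\ell=2,3,5$ and $K\le G$ has order dividing $30$, then
every indecomposable summand of $(1-e_0)\Z_\ell[G/K]$ is a summand of
$M_\ell$.
\end{itemize}
\end{Lemma}

\begin{proof}
By the Krull--Schmidt theorem we may extend scalars so that the residue
field and the field of fractions are splitting fields.

Put $\widehat H=\sum_{h\in H}h$, and let $S$ be simple. If
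$\widehat HS\ne0$, then some surjection $M_\ell\to S$ factors through
the regular module. It lifts to a surjection onto $P(S)$, so $P(S)$ is
a summand of $M_\ell$. If $\ell\ge7$ and $S$ is the reduction of
$\chi$, then $\widehat HS=S^H$ has dimension $m(\chi)>0$.

Now let $\ell$ be odd and $S=D$. The group $H$ has $31$ subgroups of
prime order, and each fixes at most two points of the projective line.
At least $p+1-62>60$ points therefore lie in regular orbits of $H$, so
there are two such orbits. If $u$ and $v$ lie in different regular
orbits, then $\widehat H(u-v)$ is not constant. Hence
$\widehat HD\ne0$. This proves (i) and the first half of (ii). For the
second half, a map from $M_\ell$ to the trivial simple module that
factors through a projective module is a multiple of $|H|$, and so is
zero.

For (iii), let $B$ be a non-principal block. If $B$ has defect zero,
the claim follows from Lemma~\ref{mult}(i). Otherwise let $\ell^a$ be
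the order of its defect group, and let $C$ be the subgroup of order
$\ell$. The summands of $\Z_\ell[G/K]$ and of $M_\ell$ in $B$ have
trivial source and vertex $1$ or $C$. The block has one indecomposable
projective lattice $P$, which contains each of the $\ell^a$ characters
of $B$ once.

It also has only one indecomposable trivial source lattice $Q$ with
vertex $C$. Indeed, the Green correspondent of such a lattice is an
indecomposable projective lattice for $N_G(C)/C$ lying in the Brauer
correspondent of $B$, and that block has one simple module. The
reduction of $Q$ is indecomposable and not projective, so it is
uniserial of length less than $\ell^a$. Hence some character of $B$
does not occur in $Q$.

The $B$-part of $M_\ell$ has the form $P^\alpha\oplus Q^\beta$. Every
character occurs in $M$, so $\alpha>0$. By the character table, the
multiplicity in $M$ of $\chi_{\theta\theta'}$, or of
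$\psi_{\theta\theta'}$, changes according as $\theta'$ is trivial on
$C$ or not. So $\beta>0$ as well.
\end{proof}

Let $R=\Z_2[\zeta_3]$, the ring of integers of
$\Q_2(\sqrt{\eps p})=\Q_2(\sqrt5)$. Let $P_*$ be the projective
$RG$-lattice covering $D^{(1)}$, regarded as a $\Z_2G$-lattice. Its
character is $2\,\St+\xi_1+\xi_2$. Let $\rho$ be the irreducible
character of $\Gamma$ induced from $\xi_1$.

\begin{Lemma}\label{two}
We have $e_0M_2\cong\Z_2\oplus P_*^{\,k}$. This lattice extends to a
$\Z_2\Gamma$-lattice with character
$1+k(\wt\St+\wt\St\cdot\sgn+\rho)$.
\end{Lemma}

\begin{proof}
The index of $H$ in $G$ is odd, so $e_0M_2=\Z_2\oplus W$ for some $W$.
By Lemma~\ref{mult}(ii), $W$ has the same character as $P_*^{\,k}$,
and this character vanishes on involutions. The restriction of $W$ to a
Sylow $2$-subgroup is a permutation lattice, so it is free. Thus $W$ is
projective, and a projective lattice is determined by its character.

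The projective $\Z_2\Gamma$-lattice covering $D$ becomes, over $R$, the
lattice induced from $P(D^{(1)})$. Its character is therefore
$\wt\St+\wt\St\cdot\sgn+\rho$, and its restriction to $G$ is $P_*$.
\end{proof}

\section{Linear Maps and Their Determinants}

\subsection{Norms}
Let $F=\Q$ or $\Q_\ell$, and let $a$ be an automorphism of an
$FG$-module $W$. For an irreducible character $\chi$, afforded by
$V_\chi$ over an algebraic closure $\overline F$, let $\nr_\chi(a)$ be
the determinant of $a$ on $\Hom_G(V_\chi,\overline F\otimes W)$. These
numbers are the components of a unit $\nr(a)$ of the center $Z(FG)$. We
use the same notation for automorphisms of lattices, and we put
\[
N_\ell=\nr(\Aut_G(M_\ell))\le Z(\Q_\ell G)^\times .
\]
This group is the direct product of its parts in the principal block
and outside it. For an automorphism $a$ of a $\Z_pG$-lattice $W$, let
$d_j(a)\in\F_p^\times$ be the determinant of $f\mapsto fa$ on
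$\Hom_G(W,L_j)$.

\begin{Lemma}\label{gauss}
Let $W=\bigoplus W_i$ be a sum of indecomposable $\Z_\ell G$-lattices.
Then $\Aut_G(W)$ is generated by the groups $\Aut_G(W_i)$ and the
elementary maps $1+f$, where $f:W_i\to W_{i'}$ and $i\ne i'$. In
particular, if each $W_i$ is isomorphic to a summand of $M_\ell$, then
$\nr(\Aut_G(W))\le N_\ell$.
\end{Lemma}

\begin{proof}
Write an automorphism and its inverse as matrices $(a_{ii'})$ and
$(b_{ii'})$. The ring $\End_G(W_1)$ is local and
$\sum_ib_{1i}a_{i1}=1$, so some $b_{1i}a_{i1}$ is a unit. If $a_{11}$
is not a unit, one elementary row operation makes it one. Clear the
first row and column, and use induction. The last statement holds
because elementary maps have norm $1$.
\end{proof}

\subsection{Twisted automorphisms}
A \emph{twisted automorphism} of a $G$-module $W$ is a linear bijection
$x$ of $W$ with $x(gv)=\sigma g\sigma^{-1}x(v)$ for all $g\in G$ and
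$v\in W$. The subgroups $H$ and $H'$ are integrally equivalent exactly
when $M$ has a twisted automorphism.

The element $\sigma$ gives twisted automorphisms $\sigma_X$ of $X$ and
$\sigma_Y$ of $Y$. By Proposition~\ref{stable} and the Krull--Schmidt
theorem, $\Q\otimes M$ and every $M_\ell$ have twisted automorphisms.
For such a map $x$ we define a $G$-automorphism $a(x)$ of
$\Q\otimes Y$ or $Y_\ell$, and its norm, by
\[
a(x)=\sigma_Y^{-1}\,\iota\,(x\oplus\sigma_X)\,\iota^{-1},\qquad
\delta(x)=\nr(a(x)).
\]
If $b$ is a $G$-automorphism, then $\delta(xb)=\delta(x)\nr(b)$. So the
values of $\delta$ on the twisted automorphisms of $M_\ell$ form one
coset $\Delta_\ell$ of $N_\ell$.

\begin{Lemma}\label{global}
If some $w\in Z(\Q G)^\times$ lies in $\Delta_\ell$ for every prime
$\ell$, then $H$ and $H'$ are integrally equivalent.
\end{Lemma}

\begin{proof}
The Schur indices are $1$ and every $m(\chi)$ is positive. Hence
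$\End_G(\Q\otimes M)$ is a product of full matrix algebras, one over
each simple factor of $Z(\Q G)$, and $\nr$ is the determinant. In
particular there is a twisted automorphism $x_0$ of $\Q\otimes M$ with
$\delta(x_0)=w$.

For each $\ell$, choose a twisted automorphism $x_\ell$ of $M_\ell$
with $\delta(x_\ell)=w$. Then $b_\ell=x_0^{-1}x_\ell$ has norm $1$, and
$b_\ell\in\Aut_G(M_\ell)$ for almost all $\ell$. Over a number field,
the rational points of $\SL_r$ are dense in its finite adelic points
\cite[Theorem~7.12]{pr}. So there is a $G$-automorphism $b$ of
$\Q\otimes M$ with $b\in b_\ell\Aut_G(M_\ell)$ for all $\ell$. The
twisted automorphism $x_0b$ maps every $M_\ell$ onto itself, and
therefore maps $M$ onto itself.
\end{proof}

\begin{Lemma}\label{sign}
Suppose that $e_0M_\ell$ extends to a $\Z_\ell\Gamma$-lattice with
character $\Psi$, and let $x$ be a twisted automorphism of $M_\ell$
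that acts on $e_0M_\ell$ as $\sigma$. If $\tau$ is an irreducible
character of $\Gamma$ lying over the principal block of $G$, then
\[
\prod_{\chi}\delta_\chi(x)=(-1)^{\langle E-\Psi,\,\tau\rangle},
\]
where $\chi$ runs over the irreducible constituents of $\tau|_G$.
\end{Lemma}

\begin{proof}
Let $V$ afford $\tau$. For a $\Gamma$-module $W$ with character
$\Psi'$, the map $f\mapsto\sigma f\sigma^{-1}$ is an involution of
$\Hom_G(V,W)$ with determinant
$(-1)^{\langle\Psi',\,\tau\cdot\sgn\rangle}$. The map $a(x)$ acts on
$\Hom_G(V,Y)$ as the product of two such involutions. One comes from
$\wt Y$, and the other from the sum of $\wt X$ and the given extension.
As $\tau|_G$ is multiplicity-free, the left side equals
$(-1)^{\langle E-\Psi,\,\tau\cdot\sgn\rangle}$. Finally,
$\langle E-\Psi,\tau+\tau\cdot\sgn\rangle=0$, because $E$ and $\Psi$
have the same restriction to the principal block of $G$.
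\end{proof}

\subsection{The primes different from $p$}

\begin{Proposition}\label{away}
If $\ell\ne p$, then $\Delta_\ell=N_\ell$.
\end{Proposition}

\begin{proof}
For $\ell\ge7$ the lattice $Y_\ell$ is projective, and the claim
follows from Lemmas~\ref{summands}(i) and~\ref{gauss}. For
$\ell=2,3,5$, Lemma~\ref{summands}(iii) shows that every indecomposable
summand of $(1-e_0)Y_\ell\cong(1-e_0)(M_\ell\oplus X_\ell)$ is a
summand of $M_\ell$. So only the principal block has to be considered.

\medskip
\noindent\textbf{Case I:} $\ell=2$. Use the extension in
Lemma~\ref{two}. By Lemmas~\ref{sign} and~\ref{mult}(iii),
\[
\delta_1(x)=1,\qquad \delta_{\St}(x)=1,\qquad
\delta_{\xi_1}(x)\,\delta_{\xi_2}(x)=1 .
\]
Here $\alpha=\delta_{\xi_1}(x)$ is a unit of $R$, and
$\delta_{\xi_2}(x)$ is its Galois conjugate $\overline\alpha$.
Multiplication by $\alpha$ on one summand $P_*$ of $M_2$ has norm
$\alpha$ at $\xi_1$, $\overline\alpha$ at $\xi_2$, and
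$\alpha\overline\alpha=1$ at $\St$. Hence $\delta(x)\in N_2$.

\medskip
\noindent\textbf{Case II:} $\ell=3$ or $5$. The lattice
$\Z_3[K_1/K_6]$ is the sum of the trivial lattice and a projective
lattice of rank $3$. So $\Z_3[\Gamma/K_6]$ is the sum of
$\Z_3[\Gamma/K_1]$ and a projective lattice. Consequently, in the Green
ring of $\Z_\ell\Gamma$, the difference $[\wt Y_\ell]-[\wt X_\ell]$ is
equal, modulo projective lattices, to the class of $\Z_3[\Gamma/K_3]$
if $\ell=3$ and to that of $\Z_5[\Gamma/K_2]$ if $\ell=5$. We may
therefore write
\[
[e_0\wt Y_\ell]-[e_0\wt X_\ell]=[W]+\Pi,
\]
where $W$ is a $\Z_\ell\Gamma$-lattice without projective summands and
$\Pi$ is an integral combination of projective lattices. The
restriction of $W$ to $G$ has no projective summand either, since it
induces to $W\oplus(W\otimes\sgn)$. Thus $\Pi$ restricts to the
projective part of $e_0M_\ell$.

The simple $\Gamma$-modules over the principal block are $1$, $\sgn$,
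$D$ and $D\otimes\sgn$. Their projective covers restrict to the
projective covers of $1$, $1$, $D$ and $D$. No $\Z_\ell[\Gamma/K_i]$
maps onto the simple module $\sgn$, so the cover of $\sgn$ does not
occur in $\Pi$. By Lemma~\ref{summands}(ii), the cover of $1$ does not
occur either, and
\[
\Pi=\alpha[\wt P]+\beta[\wt P\otimes\sgn],\qquad \alpha+\beta>0,
\]
where $\wt P$ covers $D$ and $\alpha,\beta\in\Z$.

Now $W\oplus\wt P^{\,\alpha+\beta}$ is an extension of $e_0M_\ell$.
Every character $\chi$ in the principal block extends to $\Gamma$, and
Lemma~\ref{sign} gives $\delta_\chi(x)=(-1)^{\beta c}$, where $c$ is
the multiplicity of $\chi$ in $P(D)$. This is the norm of
multiplication by $(-1)^\beta$ on one summand $P(D)$ of $M_\ell$. Hence
$\delta(x)\in N_\ell$.
\end{proof}

\subsection{The prime $p$}

\begin{Proposition}\label{atp}
Let $b$ be an automorphism of a projective $\Z_pG$-lattice such that
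\begin{equation}\label{pattern}
d_1(b)=d_{13}(b)=-1,\qquad d_j(b)=1\quad\text{for all other }j\in J.
\end{equation}
Then $\nr(b)\in\Delta_p$.
\end{Proposition}

\begin{proof}
We first show that $\nr(a)\in N_p$ whenever $a$ is an automorphism of a
projective $\Z_pG$-lattice with $d_j(a)=1$ for all $j\in J$. Elementary
maps have trivial $\nr$ and trivial $d_j$. So Lemma~\ref{gauss} gives
automorphisms $a_j$ of $P(L_j)$ with $\nr(a)=\prod_j\nr(a_j)$ and
$d_j(a)=d_j(a_j)$. If $j\notin J$, then $P(L_j)$ is a summand of the
projective lattice $M_p$ by Lemma~\ref{gaps}, so $\nr(a_j)\in N_p$.

Let $j\in J$. Since $\dim L_j\le59<n$, Lemma~\ref{blocks}(v) shows that
$\xi_1$ and $\xi_2$ do not occur in $P(L_j)$. Since $a_j-1$ lies in the
radical of $\End_G(P(L_j))$, we have $\nr_\chi(a_j)\in1+p\Z_p$ for all
other $\chi$. For such a $\chi$, with central idempotent $e_\chi$, and
for $u\in\Z_p$, the element $1+pu\,e_\chi$ is a central unit of
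$\Z_pG$. Its norm on $M_p$ is $(1+pu)^{m(\chi)}$ at $\chi$ and $1$
elsewhere. As $p\nmid m(\chi)$, these powers fill $1+p\Z_p$. Hence
$\nr(a_j)\in N_p$, and the first claim is proved.

Now let $x$ be a twisted automorphism of $M_p$, and let $j\in J$. Since
$\Hom_G(M,L_j)=0$, the number $d_j(a(x))$ is the product of the
determinants of the involutions induced by $\sigma$ on $\Hom_G(X,L_j)$
and $\Hom_G(Y,L_j)$. These two spaces have the same dimension, and the
dimensions of the fixed spaces of the two involutions differ by $n_j$.
So $d_j(a(x))=(-1)^{n_j}$, which equals $d_j(b)$ by Lemma~\ref{gaps}.
The first claim, applied to $a(x)\oplus b^{-1}$, shows that
$\delta(x)\in\nr(b)N_p$.
\end{proof}

\begin{Definition}
An element $w\in Z(\Q G)^\times$ is a \emph{correction} if the
following hold.
\begin{itemize}
\item[(C1)] For every prime $\ell$ we have $w=\nr(b_\ell)$, where
$b_\ell$ is an automorphism of a direct sum of lattices $\Z_\ell[G/K]$
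with $|K|$ dividing $30$.
\item[(C2)] $w_\chi=1$ for every $\chi$ in the principal $2$-block,
$3$-block or $5$-block.
\item[(C3)] The automorphism $b_p$ satisfies \eqref{pattern}.
\end{itemize}
\end{Definition}

\begin{Corollary}\label{criterion}
If a correction exists, then $H$ and $H'$ are integrally equivalent.
\end{Corollary}

\begin{proof}
Let $w$ be a correction. For $\ell\ne p$, conditions (C1) and (C2),
with Lemmas~\ref{summands} and~\ref{gauss}, give $w\in N_\ell$. So
$w\in\Delta_\ell$ by Proposition~\ref{away}. Proposition~\ref{atp}
gives $w\in\Delta_p$. Now apply Lemma~\ref{global}.
\end{proof}

\section{Statement and Proof of the Main Theorem}

Put $\Phi(z)=z-1+z^{-1}$. If $p\equiv29\pmod{120}$ and $x$ is a
non-zero fourth power in $\F_p$, then the order of $x$ is prime to $6$,
so $\Phi(x^i)\ne0$ for all $i$. We may therefore form the vector of
Legendre symbols
\[
v(x)=\left(\left(\frac{\Phi(x^i)}{p}\right)\right)_{1\le i\le29}
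\in\{\pm1\}^{29}.
\]
Let $v_*\in\{\pm1\}^{29}$ have the entry $-1$ exactly in the positions
$1$, $2$, $13$ and $14$.

\begin{Theorem}\label{main}
Let $p>29$ be a prime with $p\equiv\pm29\pmod{120}$, and let $H$ and
$H'$ be non-conjugate subgroups of $G=\PSL(2,p)$ isomorphic to $A_5$.
Then $\Z[G/H]\cong\Z[G/H']$ as $\Z G$-modules in each of the following
cases:
\begin{itemize}
\item[(i)] $p\equiv-29\pmod{120}$;
\item[(ii)] $p\equiv29\pmod{120}$, and the four roots of
$z^4+3z^3-z^2-3z+1$ in $\F_p$ are squares;
\item[(iii)] $p\equiv29\pmod{120}$, and $v_*$ is a product of vectors
$v(x)$;
\item[(iv)] $p>1.3\cdot10^7$.
\end{itemize}
\end{Theorem}

We construct the corrections as follows. Let $t$ be an element of odd
order in $T_1$ or $T_2$, and let $s\in G$ be an involution inverting
$t$. Let $c=c(t)$ be a unit in a group ring of $\langle t\rangle$ with
$c(t)=c(t^{-1})$ and $c(1)=1$. Then $c$ commutes with
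$\langle t,s\rangle$. For $K\le\langle t,s\rangle$, right
multiplication by $c$ is thus an automorphism $c_K$ of the permutation
module on $G/K$. Frobenius reciprocity gives
\[
\nr_\chi(c_K)=\det(c\mid V_\chi^K),\qquad
d_j(c_K)=\det(c\mid L_j^K).
\]
On any module $V$ in characteristic $0$ or $p$, the involution $s$
interchanges the eigenspaces $V_\zeta$ and $V_{\zeta^{-1}}$ of $t$.
Hence
\begin{equation}\label{det}
\det(c\mid V^{\langle s\rangle})
=\prod_{\{\zeta,\zeta^{-1}\},\ \zeta\ne1}c(\zeta)^{\dim V_\zeta}.
\end{equation}

\begin{Lemma}\label{fifteen}
A correction exists in cases {\rm(i)} and {\rm(ii)} of
Theorem~{\rm\ref{main}}.
\end{Lemma}

\begin{proof}
Let $\zeta$ be a primitive $15$-th root of unity. From
$\zeta^5+\zeta^{-5}=-1$ we get
$\zeta+\zeta^{-1}+\zeta^4+\zeta^{-4}=-\zeta^6-\zeta^{-6}$, and so
\begin{equation}\label{relnorm}
\Phi(\zeta)\Phi(\zeta^4)=\zeta^3+\zeta^{-3}+\zeta^6+\zeta^{-6}=-1 .
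\end{equation}
The four numbers $\Phi(\zeta^{2^r})$ are the roots of
$z^4+3z^3-z^2-3z+1$. They are units, and their product is $1$.

Let $\kappa$ be the odd part of $p-1$. Let $t\in T_1$ have order $15$,
with eigenvalues $1,\omega^{\pm1}$ on $L_1$. Since
$p\equiv\pm1\pmod{15}$, each $\Phi(\omega^{2^r})$ lies in $\F_p$. Its
$\kappa$-th power is $\pm1$, because $\kappa=(p-1)/2$ in case (i), and
because it is a square and $\kappa=(p-1)/4$ in case (ii). By
\eqref{relnorm} this sign changes when $r$ increases by $2$, so two
consecutive signs are $-1$. Replacing $t$ by some $t^{2^r}$, we may
assume that
\begin{equation}\label{signs}
\Phi(\omega^i)^\kappa=
\begin{cases}
-1,& i\equiv\pm1,\pm2\pmod{15},\\
\phantom{-}1,& i\equiv\pm4,\pm7\pmod{15}.
\end{cases}
\end{equation}

We have $(1+t)\,t\,\Phi(t)=1+t^3$, and $1+u$ is a unit over
$\Z[\frac12]$ whenever $u$ has odd order. So $c=\Phi(t)^\kappa$ is a
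unit of $\Z[\frac12][\langle t\rangle]$. For $d\mid15$ put
$K(d)=\langle t^{15/d},s\rangle$. With $\mu$ the M\"obius function, let
\[
b=\bigoplus_{d\mid15}\bigl(c_{K(d)}\bigr)^{\mu(d)},\qquad w=\nr(b).
\]
By inclusion and exclusion, $w_\chi$ and $d_j(b)$ are given by the
product \eqref{det} for $V=V_\chi$ and $V=L_j$, taken over the
primitive $15$-th roots of unity only.

For odd $\ell$ we take $b_\ell=b$. For $\ell=2$, let
$e\in\Z_2[\langle t\rangle]$ be the sum of the idempotents of the
faithful characters. Then $ec+1-e$ is a unit of
$\Z_2[\langle t\rangle]$, and we take
$b_2=(ec+1-e)_{\langle s\rangle}$, which has norm $w$. This proves
(C1).

Suppose that $\chi$ is not a character $\chi_\theta$ with $\theta$
faithful on $\langle t\rangle$. By the character table, all primitive
$15$-th roots of unity have the same multiplicity as eigenvalues of $t$
on $V_\chi$, so $w_\chi=1$. By Lemma~\ref{blocks} this proves (C2).

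Finally, $d_j(b)$ is the product of the signs \eqref{signs} over the
$i\le j$ prime to $15$. It equals $-1$ exactly when $j\equiv1$ or
$13\pmod{15}$. Since $16,28\notin J$, this proves (C3).
\end{proof}

\begin{Lemma}\label{split}
A correction exists in case {\rm(iii)} of Theorem~{\rm\ref{main}}.
\end{Lemma}

\begin{proof}
Here $\eps=1$. Let $t\in T_2$ have order $m=(p-1)/4$, with eigenvalues
$1,\omega^{\pm1}$ on $L_1$. Then $\omega$ generates the group of fourth
powers in $\F_p^\times$.

For $u\in\langle t\rangle$, the element $\Phi(u)$ is a unit of
$\Z[\langle t\rangle]$; it is one of the classical alternating units.
Indeed, choose an odd $r>0$ with $3r\equiv1\pmod m$. Then
\[
(1+u)\cdot u\,\Phi(u)\cdot(1-u^3+u^6-\dots+u^{3(r-1)})=1+u^{3r}=1+u,
\]
and $1+u$ is not a zero divisor.

Write $v_*=\prod_{a\in A}v(\omega^a)$, and put
\[
c=\prod_{a\in A}\Phi(t^a)^{(p-1)/2},\qquad
b=c_{\langle s\rangle},\qquad w=\nr(b).
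\]
Condition (C1) holds with $b_\ell=b$ for all $\ell$.

A character $\chi$ in (C2) is one of $1$, $\St$, $\xi_i$ and
$\chi_\theta$, so it is constant on $\langle t\rangle\setminus\{1\}$.
All $m$-th roots of unity other than $1$ then have the same
multiplicity on $V_\chi$. By \eqref{det}, the determinant of
$\Phi(t^a)$ on $V_\chi^{\langle s\rangle}$ is an algebraic unit fixed
by the Galois group, so it is $\pm1$. As $(p-1)/2$ is even,
$w_\chi=1$.

By \eqref{det} again, $d_j(b)=\prod_{i=1}^jc(\omega^i)$. For $j\le29$
this is the product of the first $j$ entries of $v_*$, which is $-1$
exactly for $j=1$ and $j=13$. This proves (C3).
\end{proof}

\begin{Lemma}\label{weil}
If $p\equiv29\pmod{120}$ and $p>1.3\cdot10^7$, then the vectors $v(x)$
generate $\{\pm1\}^{29}$.
\end{Lemma}

\begin{proof}
Suppose not. Then there is a non-empty set $S\subseteq\{1,\dots,29\}$
such that $\prod_{i\in S}\Phi(y^{4i})$ is a non-zero square for every
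$y\in\F_p^\times$. So the polynomial
\[
f(y)=\prod_{i\in S}(y^{8i}-y^{4i}+1)
\]
takes a non-zero square value at every $y\in\F_p$. Its degree is at
most $8(1+\dots+29)=3480$.

Let $r=\max S$. A primitive $24r$-th root of unity is a simple root of
the factor with $i=r$, and it is not a root of any factor with $i<r$.
Hence $f$ is not a constant multiple of a square. Weil's bound
\cite[Theorem~5.41]{ln} now gives
\[
p=\sum_{y\in\F_p}\left(\frac{f(y)}{p}\right)\le3479\sqrt p .
\]
Thus $p\le3479^2<1.3\cdot10^7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In cases (i), (ii) and (iii), Lemmas~\ref{fifteen} and~\ref{split}
provide a correction, and Corollary~\ref{criterion} applies. A prime in
case (iv) falls under (i) or, by Lemma~\ref{weil}, under (iii).
\end{proof}

\begin{Remark}
Modulo $149$ the roots of $z^4+3z^3-z^2-3z+1$ are $-9$, $-33$, $-22$
and $-88$. They are squares, because $-1\equiv44^2$, $22\equiv52^2$ and
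$9\cdot33\equiv22\cdot88\equiv-1$. So case (ii) covers $p=149$, and
case (i) covers the next prime, $p=211$. For each prime not covered by
(i), (ii) or (iv), condition (iii) is a problem of linear algebra in
$\F_2^{29}$. We have not carried out this finite computation.
\end{Remark}

We conclude with the answer to Problem~\ref{problem} and its
consequence for number fields, which follows the argument of Prasad
\cite{prasad}.

\begin{Corollary}
For all but finitely many primes $p\equiv\pm29\pmod{120}$, the two
classes of subgroups $A_5$ in $\PSL(2,p)$ are integrally equivalent.
For each such prime there are two non-isomorphic number fields of
degree $p(p^2-1)/120$, with no proper subfield other than $\Q$, whose
id\`ele class groups are isomorphic.
\end{Corollary}

\begin{proof}
The first statement is Theorem~\ref{main}(iv). By Zywina's theorem
\cite{zywina}, $G=\PSL(2,p)$ is the Galois group of an extension
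$L/\Q$. The fields $L^H$ and $L^{H'}$ have degree $|G|/60$. They are
not isomorphic, since $H$ and $H'$ are not conjugate. They have no
proper subfield other than $\Q$, since $H$ and $H'$ are maximal. If
$C_L$ is the id\`ele class group of $L$, then their id\`ele class
groups are
\[
C_L^H=\Hom_G(\Z[G/H],C_L)\cong\Hom_G(\Z[G/H'],C_L)=C_L^{H'}.
\qedhere
\]
\end{proof}

\end{document}
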